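\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\norm}[1]{\|#1\|}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Sharp global well-posedness and inviscid limit in $H^{-1}$
for the Korteweg-de Vries-Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} For the real-valued equation
\[
u_t+u_{xxx}+\epsilon|\partial_x|^{2\alpha}u+(u^2)_x=0,\qquad 0<\epsilon,\alpha\le1,
\]
on the line, we prove global well-posedness in $H^s$ with a smooth solution
map if and only if $s\ge\max(-1,-3/4-\alpha/2)$. For every $\alpha$ and every
datum in $H^s$, $-1\le s<0$, we construct global solutions and bound them
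uniformly in time and in $\epsilon$. As $\epsilon\to0$, all of them converge
in $C([0,T];H^s)$ to the solution of the KdV equation. The exponent $-1$ in
this limit is optimal.

\section{Introduction}
This paper concerns the Korteweg-de Vries-Burgers (KdV-B) equation
\begin{equation}\label{kdvb}
u_t+u_{xxx}+\epsilon|\partial_x|^{2\alpha}u+(u^2)_x=0,\qquad u(0)=\phi,
\end{equation}
for a real function $u$ on $\R\times\R_+$, with $0<\epsilon,\alpha\le1$. It
describes long waves subject to weak damping \cite{OS}.

For $\alpha=1$, Molinet and Ribaud \cite{MR} obtained global well-posedness in
$H^s$, $s>-1$. Molinet and Vento \cite{MV} reached $s=-1$ and showed that the
solution map is discontinuous below it. For fractional dissipation, Guo and
Wang \cite{GW} and Vento \cite{Vento} treated $s>\min(-3/4,-3/(5-2\alpha))$.
Xue \cite{Xue} proved well-posedness in the larger range $s>s_\alpha^*$, where
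\begin{equation}\label{sa}
s_\alpha^*=\begin{cases}-3/4-\alpha/2,&0<\alpha<1/2,\\ -1,&1/2\le\alpha\le1,\end{cases}
\end{equation}
with ill-posedness results below $-1$ when $\alpha\ge1/2$. To our knowledge,
the endpoint $s=s_\alpha^*$ has remained open for $\alpha<1$, and so has the
optimality of $s_\alpha^*$ for $\alpha<1/2$. The first aim of this paper is to
settle both points.

The second and main aim is the passage from \eqref{kdvb} to the KdV equation
\begin{equation}\label{kdv}
u_t+u_{xxx}+(u^2)_x=0,\qquad u(0)=\phi.
\end{equation}
Eq.~\eqref{kdv} is globally well-posed in $H^s$ for $s>-3/4$ \cite{KPV,CKSTT}
and for $s=-3/4$ \cite{Guo,Kis}. For $-1\le s<-3/4$ its solution map is not
uniformly continuous on bounded sets \cite{CCT}. Killip and Vi\c{s}an
\cite{KV} nevertheless proved global well-posedness down to $s=-1$, and
Molinet \cite{Mol} showed that continuity fails for $s<-1$. The inviscid limit
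was established by Guo and Wang \cite{GW} for $-3/4<s\le0$; see \cite{LL} for
the periodic problem. Their proof uses Lipschitz bounds that are uniform in
$\epsilon$, and such bounds are false below $-3/4$. We know of no earlier result
on the limit in that range. The closest work at the $H^{-1}$ level is that of
Shan \cite{Shan}, who uses the perturbation determinant to construct possibly
non-unique trajectories of the weakly damped periodic KdV equation.

We use two consequences of integrability, both of which the dissipation
disturbs. One is the Miura-Gardner transform \cite{MGK}, used at low regularity
in \cite{CCT,BK}, together with the family of norms of \cite{KVZ}. The other is
the family of commuting flows of \cite{KV}, where their use for non-integrable
equations was suggested. Our main observation is that any smooth map commuting
with translations also commutes with $|\partial_x|^{2\alpha}$, up to an error
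bounded by the rate of dissipation (Proposition~\ref{pchain}). For the Miura
transform this error can be absorbed. For the commuting flows it vanishes in
the limit.

By a \emph{solution} of \eqref{kdvb} we mean a real function
\[
u\in C([0,\infty);H^{-1})\cap C((0,\infty);H^\infty)
\]
with $u(0)=\phi$ that satisfies the equation for $t>0$. The solutions of
\cite{MR,MV,GW} are of this kind. We write $S_T^\epsilon$ and $S_T$ for the
solution maps of \eqref{kdvb} and \eqref{kdv} on $[0,T]$; the latter is the map
of \cite{KV}. Put $\Lambda=|\partial_x|$.

\begin{theorem}\label{t1}
Let $0<\epsilon,\alpha\le1$ and $T>0$.

(a) If $s\ge s_\alpha^*$ and $\phi\in H^s$, then \eqref{kdvb} has exactly one
solution. It lies in $C([0,\infty);H^s)$, and
$S_T^\epsilon:H^s\to C([0,T];H^s)$ is smooth.

(b) If $s<s_\alpha^*$, no extension of $S_T^\epsilon|_{H^\infty}$ is Fr\'echet
differentiable at $0$ as a map from $H^s$ to $C([0,T];H^s)$. If moreover
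$\alpha\ge1/2$, no extension is continuous at $0$.
\end{theorem}

The next two theorems reach $H^{-1}$ for every $\alpha$.

\begin{theorem}\label{t2}
Let $0<\epsilon,\alpha\le1$ and $-1\le s<0$.

(a) For each $\phi\in H^s$, \eqref{kdvb} has a solution. Every solution lies in
$C([0,\infty);H^s)$ and obeys, with $C$ independent of $\epsilon$,
\begin{equation}\label{bound}
\sup_{t\ge0}\norm{u(t)}_{H^s}^2+\epsilon\int_0^\infty\norm{\Lambda^\alpha u}_{H^s}^2dt
\le C(1+\norm\phi_{H^{-1}})^{4|s|}\norm\phi_{H^s}^2.
\end{equation}

(b) For fixed $\epsilon$, any sequence of solutions whose data converge in $H^s$
has a subsequence that converges to a solution in $C([0,T];H^s)$ for all $T$.
The solution is unique for all $\phi$ in a dense $G_\delta$ subset of $H^s$.

(c) The maps $S_T^\epsilon:H^{-3/4}\to C([0,T];H^{-3/4})$ are Lipschitz on
bounded sets, uniformly in $\epsilon$.
\end{theorem}

\begin{theorem}\label{t3}
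Let $0<\alpha\le1$ and $-1\le s<0$. Suppose that $\epsilon_n\to0^+$ and
$\phi_n\to\phi$ in $H^s$. Let $u_n$ be any solution of \eqref{kdvb} with
parameter $\epsilon_n$ and datum $\phi_n$. Then for every $T>0$,
\[
\lim_{n\to\infty}\norm{u_n-S_T(\phi)}_{C([0,T];H^s)}=0.
\]
\end{theorem}

\begin{remark}\rm
Theorem~\ref{t3} is false for $s<-1$, even for data in $H^\infty$. Otherwise a
diagonal argument would make $S_T$ continuous on $H^\infty$ for the $H^s$
topology, contrary to \cite{Mol}. Likewise, by Theorem~\ref{t3} and \cite{CCT},
Theorem~\ref{t2}(c) fails in $H^s$ for $-1\le s<-3/4$.

One question is left open. For $\alpha<1/2$, $-1\le s<s_\alpha^*$ and fixed
$\epsilon>0$, we prove uniqueness for generic data but not for all data.
Theorem~\ref{t3} does not depend on the answer.
\end{remark}

Section 2 contains the notation and the results we quote. The uniform a priori
estimates are proved in Section 3 and the local theory in Section 4.
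Theorems~\ref{t1} and \ref{t2} are proved in Section 5, and Theorem~\ref{t3} in
Section 6.

\section{Notation and Definitions}
Implicit constants may depend on $\alpha$ and on the Sobolev exponents, but not
on $\epsilon$ or $\kappa$. A prime denotes $\partial_x$, the Fourier transform
is unitary, and $\tau_hf=f(\cdot+h)$. We set
\[
A=\Lambda^{2\alpha},\qquad \cL=\partial_t+\partial_x^3+\epsilon A,\qquad
W(t)=e^{-t\partial_x^3-\epsilon tA}.
\]
For dyadic $N\ge1$, $P_{\le N}$ has symbol $\eta_0(\xi/N)$, where
$0\le\eta_0\le1$ is even, smooth, supported in $[-2,2]$ and equal to $1$ on
$[-1,1]$. Let $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. The
subscript $T$ in a norm refers to the time interval $[0,T]$. For $\kappa\ge1$,
\[
\norm f_{s,\kappa}^2=\int(\xi^2+4\kappa^2)^s|\widehat f(\xi)|^2d\xi,
\qquad\norm f_{H^s}=\norm f_{s,1},
\]
and $B_\delta$ is the open ball of radius $\delta$ about $0$ in $H^{-1}$.
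Computing the integral in $\kappa$ gives
\begin{equation}\label{avg}
\norm f_{s,K}^2\sim\int_K^\infty\kappa^{2s+1}\norm f_{-1,\kappa}^2\,d\kappa,
\qquad-1<s<0,\ K\ge1.
\end{equation}

A bounded set $Q\subset H^s$ is \emph{equicontinuous} if
$\sup_Q\norm{\tau_hf-f}_{H^s}\to0$ as $h\to0$. Equivalently, the high frequency
tails are uniformly small. For $s<0$ this means that $\sup_Q\norm f_{s,K}\to0$
as $K\to\infty$. Compact sets are equicontinuous. If $f_n,\tilde f_n\in Q$ and
$f_n-\tilde f_n\to0$ in some $H^m$, then $f_n-\tilde f_n\to0$ in $H^s$.

We work with $q=-u/3$, which satisfies
\begin{equation}\label{eqq}
q_t=X(q)-\epsilon Aq,\qquad X(q)=-q'''+6qq'.
\end{equation}
For $0<\lambda\le1$, the function $\lambda^2q(\lambda x,\lambda^3t)$ solves
\eqref{eqq} with $\epsilon$ replaced by $\lambda^{3-2\alpha}\epsilon$, and
\begin{equation}\label{scale}
\lambda^{3/2}\norm f_{H^s}\le\norm{\lambda^2f(\lambda\,\cdot)}_{H^s}
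\le\lambda^{3/2+s}\norm f_{H^s},\qquad s\le0.
\end{equation}
So we may always make the data small in $H^s$, $-1\le s\le0$.

We use the following part of \cite[Theorem 1.1]{GW}.
\begin{quote}
(GW) For $s>-3/4$, there is a smooth solution map from $H^s$ to $C([0,T];H^s)$
for every $T$, and these solutions lie in $C((0,\infty);H^\infty)$. The maps for
different $s$ agree.
\end{quote}
Solutions in $C([0,T];H^\infty)$ are unique, by the $L^2$ energy estimate. Thus
any solution is given by (GW) from each positive time on.

Suppose $F$ is a smooth map from a ball about $0$ in $H^a$ to $H^b$ that commutes
with translations. Differentiating $F(\tau_hf)=\tau_hF(f)$ in $h$ shows that $F$
is continuous from $H^{a+k}$ to $H^{b+k}$ for each integer $k\ge0$. In particular
$F$ preserves $H^\infty$. We use this without comment.

Let $g_\kappa=g_\kappa(q)$ be the diagonal Green's function of
$-\partial_x^2+q+\kappa^2$, and let
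\[
\gamma_\kappa=g_\kappa-\frac1{2\kappa},\qquad r=1-\frac1{2g_1},\qquad
X_\kappa(q)=16\kappa^5\gamma_\kappa'+4\kappa^2q'.
\]
Denote by $\Phi_t$ and $\Psi_t^\kappa$ the flows of $X$ and $X_\kappa$.

\begin{proposition}[Killip-Vi\c{s}an \cite{KV}, Theorem 1.1 and Sections 2, 3]\label{pKV}
For sufficiently small $\delta_0>0$ there is $0<\delta_1<\delta_0$ such that the
following hold for all $\kappa\ge1$.

(i) The maps $\gamma_\kappa,r:B_{\delta_0}\to H^1$ are analytic, vanish at $0$ and
commute with translations. Their first and second derivatives are bounded (in
terms of $\kappa$, for $\gamma_\kappa$), and $r$ is bi-Lipschitz.

(ii) $\Phi$ is jointly continuous on $\R\times H^{-1}$. The flows $\Phi_t$ and
$\Psi_t^\kappa$ are global on $B_{\delta_1}$, map it into $B_{\delta_0}$, preserve
the Schwartz class, and satisfy there
\begin{equation}\label{cons}
\norm{\Phi_tq}_{-1,K}+\norm{\Psi_t^\kappa q}_{-1,K}\les\norm q_{-1,K},\qquad K\ge1.
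\end{equation}

(iii) For $q\in B_{\delta_0}\cap H^\infty$ (and $q\in B_{\delta_1}$ in \eqref{comm}),
\begin{align}
dr(q)X(q)&=-2\big((q-2)(1-r)\big)',\label{id1}\\
dr(q)X_\kappa(q)&=\frac{8\kappa^5}{\kappa^2-1}\big(g_\kappa(1-r)\big)'+4\kappa^2r'
\qquad(\kappa>1),\label{id2}\\
d\Psi_t^\kappa(q)X(q)&=X(\Psi_t^\kappa q).\label{comm}
\end{align}
\end{proposition}

Identity \eqref{comm} expresses the commutation of the two flows. Part (iii) is
proved in \cite{KV} for Schwartz functions and extends to $H^\infty$ by density.
The flow $\Psi_t^\kappa$ is $\tau_{4\kappa^2t}$ composed with the flow of the
ordinary differential equation $\dot q=16\kappa^5\gamma_\kappa'$ in $H^{-1}$.
Hence it is smooth and commutes with translations. By Gronwall's inequality, its
first two derivatives on $B_{\delta_1}$ are bounded by $C(\kappa,T)$ for $|t|\le T$.

By (i), $r$ maps equicontinuous subsets of $B_{\delta_0}$ to equicontinuous
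subsets of $H^1$. So for $q_n,\tilde q_n$ in such a set,
\begin{equation}\label{upgrade}
\norm{r(q_n)-r(\tilde q_n)}_{H^{-2}}\to0\quad\Longrightarrow\quad
\norm{q_n-\tilde q_n}_{H^{-1}}\to0.
\end{equation}

We now turn to the dissipation. For $\alpha<1$ let
$d\nu(h)=c_\alpha|h|^{-1-2\alpha}dh$, with $c_\alpha$ chosen so that
$Af=\mathrm{p.v.}\int(f-\tau_hf)\,d\nu$. For $\alpha=1$, we read
$\int a(h)\,d\nu$ as $\lim_{h\to0}h^{-2}(a(h)+a(-h))$, and the same formula
holds. In both cases
\begin{gather}
\int\norm{\tau_hf-f}_{s,\kappa}^2\,d\nu=2\norm{\Lambda^\alpha f}_{s,\kappa}^2,\label{diff}\\
\Gamma(f,g):=fAg+gAf-A(fg)=\int(\tau_hf-f)(\tau_hg-g)\,d\nu.\nonumber
\end{gather}
It follows that
\begin{equation}\label{gam}
\Gamma(f,f)\ge0,\qquad
\norm{\Gamma(f,g)}_1\le2\norm{\Lambda^\alpha f}_2\norm{\Lambda^\alpha g}_2.
\end{equation}

\begin{proposition}\label{pchain}
Let $F:B_\delta\to H^1$ be a $C^2$ map that commutes with translations, with
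$\norm{d^2F}\le C_F$. Then for $q\in B_\delta\cap H^\infty$,
\[
\norm{dF(q)Aq-AF(q)}_{H^1}\le C_F\norm{\Lambda^\alpha q}_{H^{-1}}^2.
\]
In particular,
$\norm{dF(q)Aq}_{H^{-2}}\les\norm{F(q)}_{H^1}+C_F\norm{\Lambda^\alpha q}_{H^{-1}}^2$.
\end{proposition}
\begin{proof}
Since $\tau_hF(q)=F(\tau_hq)$, we have
\[
dF(q)Aq-AF(q)=\int\big[F(\tau_hq)-F(q)-dF(q)(\tau_hq-q)\big]\,d\nu.
\]
By Taylor's formula the integrand has $H^1$ norm at most
$\frac12C_F\norm{\tau_hq-q}_{H^{-1}}^2$. Now apply \eqref{diff}.
\end{proof}

\section{Uniform estimates for KdV-B equation}
For $\kappa\ge1$ consider the Miura-Gardner map and its derivative,
\[
M_\kappa(v)=v'+2\kappa v+v^2,\qquad L_v=\partial_x+2\kappa+2v.
\]
We take $\delta_0\le1/8$.

\begin{proposition}\label{pM}
For $q\in B_{\delta_0}$ there is a unique $v=v_\kappa(q)$ with $\norm v_2\le1/4$ and
$M_\kappa(v)=q$. The map $v_\kappa$ is smooth and commutes with translations, and
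\begin{gather}
\tfrac12\norm{q-\tilde q}_{-1,\kappa}\le\norm{v_\kappa(q)-v_\kappa(\tilde q)}_2
\le2\norm{q-\tilde q}_{-1,\kappa},\label{bilip}\\
\tfrac12\norm{\Lambda^\alpha q}_{-1,\kappa}\le\norm{\Lambda^\alpha v}_2,\qquad
\norm{L_v^{-1}f}_2\le\norm f_1.\label{Linv}
\end{gather}
If $q(t)\in B_{\delta_0}$ solves \eqref{eqq}, then for $t>0$
\begin{equation}\label{eqv}
\cL v=(2v^3+6\kappa v^2)'+\epsilon L_v^{-1}\Gamma(v,v).
\end{equation}
\end{proposition}
\begin{proof}
The operator $(\partial_x+2\kappa)^{-1}$ is convolution with
$e^{-2\kappa x}1_{x>0}$. Thus
$\norm{(\partial_x+2\kappa)^{-1}f}_2=\norm f_{-1,\kappa}\le\frac12\norm f_1$.
Therefore $v\mapsto(\partial_x+2\kappa)^{-1}(q-v^2)$ is a contraction of the ball
$\norm v_2\le1/4$, with constant $1/4$. This gives $v_\kappa$ and \eqref{bilip},
and a Neumann series gives the bound on $L_v^{-1}$. The other bound in
\eqref{Linv} follows from \eqref{bilip} with $\tilde q=\tau_hq$ and \eqref{diff}.
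Finally, \eqref{eqv} follows from the identities
\[
q_t-X(q)=L_v\big(v_t+v'''-(2v^3+6\kappa v^2)'\big),\qquad Aq=L_vAv-\Gamma(v,v).
\]
The first is the classical one \cite{MGK}, and the second is the definition of
$\Gamma$.
\end{proof}

We call a solution of \eqref{eqq} \emph{small} if $\norm{q(0)}_{H^{-1}}<\delta_1/4$.

\begin{proposition}\label{papr}
A small solution stays in $B_{\delta_1}$. For $-1\le s<0$, $K\ge1$ and $t_0\ge0$,
\begin{equation}\label{apr}
\sup_{t\ge t_0}\norm{q(t)}_{s,K}^2+\epsilon\int_{t_0}^\infty\norm{\Lambda^\alpha q}_{s,K}^2dt
\les\norm{q(t_0)}_{s,K}^2.
\end{equation}
Moreover, for all $T>0$ and $t_0>0$,
\begin{gather}
\epsilon\int_0^T\norm{\Lambda^\alpha q}_{H^{-1}}^2dt\les\epsilon TK^2+\norm{q(0)}_{-1,K}^2,
\label{noanom}\\
\sup_{t\ge t_0}\norm{q(t)}_2\le C(\epsilon,t_0).\label{L2}
\end{gather}
\end{proposition}
\begin{proof}
As long as $q(t)\in B_{\delta_0}$ and $t>0$, \eqref{eqv}, \eqref{Linv} and
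\eqref{gam} give
\[
\frac d{dt}\norm v_2^2\le-2\epsilon\norm{\Lambda^\alpha v}_2^2
+4\epsilon\norm v_2\norm{\Lambda^\alpha v}_2^2\le-\epsilon\norm{\Lambda^\alpha v}_2^2.
\]
Since $v$ is continuous in $L^2$ at $t=0$, we may integrate from any $t_0\ge0$.
By Proposition~\ref{pM},
\[
\norm{q(t)}_{-1,\kappa}^2+\epsilon\int_{t_0}^t\norm{\Lambda^\alpha q}_{-1,\kappa}^2dt'
\le16\norm{q(t_0)}_{-1,\kappa}^2.
\]
The case $\kappa=1$ and continuity show that $q$ never leaves $B_{\delta_1}$. So
\eqref{apr} holds for $s=-1$, and \eqref{avg} gives it for $-1<s<0$.

For \eqref{noanom}, use $|\xi|^{2\alpha}\le K^2$ when $|\xi|\le K$. When $|\xi|>K$,
use $\xi^2+4\sim\xi^2+4K^2$ and \eqref{apr}.

By \eqref{apr}, a bound in $H^s$ at some time gives a bound in $H^{s+\alpha}$ at
some point of any prescribed later interval. The new bound depends only on the old
one, on $\epsilon$ and on the length of the interval. After at most $1+1/\alpha$
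steps we have an $L^2$ bound at a time in $(0,t_0)$. The $L^2$ norm of a smooth
solution does not increase, so \eqref{L2} follows.
\end{proof}

\begin{remark}\label{requi}\rm
Let the data of a family of small solutions lie in a compact subset of $H^s$,
$-1\le s<0$, with $\epsilon$ allowed to vary. By \eqref{apr}, the set of all their
values is equicontinuous in $H^s$. So continuity in time and uniform convergence,
once known in $H^{-1}$, hold in $H^s$. By \eqref{cons} and \eqref{avg}, the same is
true for $\Phi_t$.
\end{remark}

\section{LWP for KdV-B equation}
In this section $s_\alpha^*\le s\le-3/4$, $T\le1$ and $\kappa=1$. We put
\[
\sigma=s+1\in[0,1/4],\qquad\theta=1/4-\sigma\in[0,\alpha/2].
\]
Let $C_\epsilon=\epsilon^{-1/2}$ if $\theta>0$, and $C_\epsilon=1$ if $\theta=0$.
We solve \eqref{eqv} with the estimates used for the modified KdV equation in
\cite{KPV93}, gaining from the short lifetime of high frequencies. For the
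dissipative modified KdV equation, compare \cite{CLM}.

Let $Z_T^\sigma$ be the Banach space of $w\in C([0,T];H^\sigma)$ with finite norm
\[
\norm w_{Z_T^\sigma}=\norm{w(0)}_{H^\sigma}+\norm{\cL w}_{L_T^1H^\sigma}.
\]
A norm of this type is one component of the space in \cite{MV}. By Duhamel's
formula, $w$ is a superposition of the waves $1_{t\ge t'}W(t-t')f$. Hence
\begin{equation}\label{en}
\norm w_{L_T^\infty H^\sigma}+\epsilon^{1/2}\norm{\Lambda^\alpha w}_{L_T^2L_x^2}
\les\norm w_{Z_T^\sigma}.
\end{equation}

\begin{proposition}\label{plin}
Uniformly in $\epsilon$, $T\le1$ and dyadic $N\ge1$,
\begin{align}
\norm{W(t)f}_{L_x^4L_T^\infty}&\les\norm f_{H^{1/4}},\label{max}\\
\norm{e^{\epsilon N^{2\alpha}t/8}W(t)P_Nf}_{L_x^\infty L_T^2}&\les N^{-1}\norm{P_Nf}_2,\label{kato}\\
\norm{W(t)P_1f}_{L_x^2L_T^\infty}&\les\norm f_2.\label{low}
\end{align}
\end{proposition}
\begin{proof}
We recall from \cite{KPV93} that
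\[
\norm{e^{-t\partial_x^3}f}_{L_x^4L_t^\infty}\les\norm{\Lambda^{1/4}f}_2,\qquad
\norm{\partial_xe^{-t\partial_x^3}f}_{L_x^\infty L_t^2}\les\norm f_2.
\]
The kernel of $e^{-\epsilon tA}$ is an average of Gaussians, by subordination. So
$|W(t)f|$ is bounded by the Hardy-Littlewood maximal function of
$\sup_{t'}|e^{-t'\partial_x^3}f|$, and \eqref{max} follows.

For $N=1$, \eqref{kato} is Bernstein's inequality. For $N\ge2$ let
$D=\epsilon(A-N^{2\alpha}/8)$. Its symbol is positive and comparable to
$\epsilon N^{2\alpha}$ on the support of $\widehat{P_Nf}$, so
$\int_0^\infty\norm{De^{-t'D}P_Nf}_2dt'\les\norm{P_Nf}_2$. The function in
\eqref{kato} equals
\[
e^{-t\partial_x^3}P_Nf-\int_0^\infty1_{t'\le t}\,e^{-t\partial_x^3}De^{-t'D}P_Nf\,dt',
\]
and Minkowski's inequality gives \eqref{kato}. Estimate \eqref{low} follows from
the Sobolev inequality in $t$.
\end{proof}

\begin{proposition}\label{ptri}
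We have
\begin{align}
\norm{u_1u_2u_3}_{L_T^1H^{1+\sigma}}&\les C_\epsilon
\norm{u_1}_{Z_T^\sigma}\norm{u_2}_{Z_T^\sigma}\norm{u_3}_{Z_T^\sigma},\label{tri1}\\
\norm{u_1u_2u_3}_{L_T^1H^{1+\sigma}}&\les C_\epsilon T^{1/4}
\norm{u_1}_{Z_T^{1/4}}\norm{u_2}_{Z_T^\sigma}\norm{u_3}_{Z_T^\sigma},\label{tri2}\\
\norm{(P_1u_1)u_2}_{L_T^1H^{1+\sigma}}&\les\norm{u_1}_{Z_T^\sigma}\norm{u_2}_{Z_T^\sigma}.\label{bi}
\end{align}
\end{proposition}
\begin{proof}
By Minkowski's inequality we may take $u_j=1_{t\ge t_j}W(t-t_j)f_j$. Since $W$ is a
contraction semigroup, restarting at $\max t_j$ reduces us to $u_j=W(t)f_j$.

Write $u_1u_2u_3=\sum_N\Pi_N$, where
$\Pi_N=\prod_jP_{\le N}u_j-\prod_jP_{\le N/2}u_j$ and the last product is omitted
for $N=1$. The frequencies of $\Pi_N$ lie in $|\xi|\le6N$. It is a sum of at most
three products, each with one factor $P_Nu_i$ and two factors of the form
$P_{\le N}u_j$ or $P_{\le N/2}u_j$. Let $b_j(N)$ be the $H^{1/4}$ norm of the part
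of $f_j$ with $|\xi|\le2N$. By \eqref{max}, \eqref{kato} and H\"older's inequality,
\begin{equation}\label{Pi}
N^{1+\sigma}\norm{e^{\epsilon N^{2\alpha}t/8}\Pi_N}_{L_T^2L_x^2}
\les\sum_{i=1}^3N^\sigma\norm{P_Nf_i}_2\prod_{j\ne i}b_j(N).
\end{equation}
For functions $\Pi_N$ with frequencies $|\xi|\les N$ we have, as $1+\sigma>0$,
\begin{equation}\label{sq}
\Big\|\sum_N\Pi_N\Big\|_{H^{1+\sigma}}^2\les\sum_NN^{2+2\sigma}\norm{\Pi_N}_2^2.
\end{equation}
If $\theta=0$, then \eqref{Pi} and \eqref{sq} bound $u_1u_2u_3$ in $L_T^2H^{5/4}$ by
$\prod\norm{f_j}_{H^{1/4}}$. This gives \eqref{tri1} and \eqref{tri2}.

If $\theta>0$, put $a_j(N)=N^{-\theta}b_j(N)$. Summing a geometric series gives
$\norm{a_j}_{\ell^2}\les\norm{f_j}_{H^\sigma}$, and
$N^\sigma\norm{P_Nf_i}_2\les a_i(N)$. By \eqref{Pi} and the Cauchy-Schwarz
inequality in $t$,
\[
\norm{\Pi_N}_{L_T^1H^{1+\sigma}}\les
\min(T^{1/2},\epsilon^{-1/2}N^{-\alpha})\,N^{2\theta}a_1(N)a_2(N)a_3(N).
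\]
Since $2\theta\le\alpha$, summation gives \eqref{tri1}. For \eqref{tri2}, use
$a_1(N)\le N^{-\theta}\norm{f_1}_{H^{1/4}}$ and bound the minimum by
$T^{1/4}\epsilon^{-1/4}N^{-\alpha/2}$.

Finally, \eqref{low} and \eqref{kato} give
$\norm{P_1u_1\,P_Nu_2}_{L_T^2L_x^2}\les N^{-1}\norm{f_1}_2\norm{P_Nf_2}_2$. Then
\eqref{bi} follows from \eqref{sq}.
\end{proof}

The part of $(v^2)'$ not covered by \eqref{bi} is removed by a normal form, as in
\cite{BIT}. Let
\[
J=\partial_x^{-1}(1-P_1),\qquad y=Jw,\qquad v=w+2y^2,\qquad\Theta(w)=M_1(v).
\]
Since $L^1\subset H^s$, $\Theta$ is a bounded polynomial map from $H^\sigma$ to
$H^s$, and $d\Theta(0)=\partial_x+2$. So it is a bi-Lipschitz diffeomorphism
between neighbourhoods of the origin. It commutes with translations. From
\[
\cL(y^2)=2yJ\cL w+3((y')^2)'-\epsilon\Gamma(y,y)
\]
we see that \eqref{eqv} becomes
\begin{gather}
\cL w=G(w):=(1+4yJ)^{-1}E(w),\label{eqw}\\
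E(w)=\big(2v^3+6v^2-6(y')^2\big)'+\epsilon L_v^{-1}\Gamma(v,v)+2\epsilon\Gamma(y,y).\nonumber
\end{gather}

\begin{proposition}\label{plwp}
There is $\delta_2>0$, independent of $\epsilon$, with the following property. If
$\norm{q_*}_{H^s}<\delta_2$, there are a neighbourhood $U$ of $q_*$ in $H^s$, a time
$T>0$ and a smooth map $U\to C([0,T];H^s)$ which gives the restriction to $[0,T]$
of every solution of \eqref{eqq} with datum in $U$. If $s=-3/4$ and $q_*=0$, we may
take $T=1$, and both $U$ and the Lipschitz constant of the map are independent of
$\epsilon$.
\end{proposition}
\begin{proof}
Write $Z=Z_T^\sigma$ and $Y=L_T^1H^\sigma$. Let $\norm w_Z\le\delta$, where $\delta$
is a small constant independent of $\epsilon$ and $T$.

{\bf Step 1.} We claim that $E_1(w)=E(w)-2(w^3)'$ is smooth from this ball to $Y$,
and that
\begin{equation}\label{E1}
\norm{dE_1(w)}_{Z\to Y}\les\delta+C_\epsilon T^{1/4}\delta^2.
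\end{equation}
The operator $J$ maps $Z$ boundedly into $Z_T^{1/4}\cap L_T^\infty H^{1+\sigma}$, and
$H^{1+\sigma}$ is an algebra. We have
\begin{align*}
v^3-w^3&=6w^2y^2+12wy^4+8y^6,\\
v^2-(y')^2&=(P_1w)(2w-P_1w)+4wy^2+4y^4.
\end{align*}
The quadratic term is covered by \eqref{bi}. In every other monomial, apply
\eqref{tri2} to three factors, including all the $w$'s and with $u_1=y$. Put the
remaining factors in $L_T^\infty H^{1+\sigma}$.

Next, $(\partial_x+2)^{-1}$ maps $L^1$ to $H^\sigma$. So $L_v^{-1}:L^1\to H^\sigma$
is given by a convergent power series in $v\in L^2$. By \eqref{diff},
\[
\norm{\Lambda^\alpha(y_1y_2)}_2\le\norm{y_1}_\infty\norm{\Lambda^\alpha y_2}_2
+\norm{y_2}_\infty\norm{\Lambda^\alpha y_1}_2.
\]
Thus, by \eqref{gam} and \eqref{en}, $\epsilon\Gamma(v,v)$ is a polynomial in $w\in Z$
with values in $L_T^1L_x^1$. It vanishes to second order at $0$, with bounds
independent of $\epsilon$. The same holds for $\epsilon\Gamma(y,y)$ with values in
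$L_T^1W^{1,1}\subset Y$, because $\Gamma(y,y)'=2\Gamma(y,y')$. This proves the claim.

The operator $(1+4yJ)^{-1}$ on $Y$ is also a convergent power series in $w\in Z$.
Therefore $G$ is smooth, and $\norm{dG(w)}\les\norm{dE(w)}+\norm{E(w)}_Y$.

{\bf Step 2.} Choose $\delta_2$ so that $f_*=\Theta^{-1}q_*$ has
$\norm{f_*}_{H^\sigma}\le\delta/2$. For $0<\rho\le\delta/2$ let
\[
w_*=W(t)f_*,\qquad\mathcal B=\{w:\norm{w-w_*}_Z\le\rho\}.
\]
Choose $f^1\in H^{1/4}$ with $\norm{f_*-f^1}_{H^\sigma}\le\rho$. Each $w\in\mathcal B$
is $W(t)f^1+z$ with $\norm z_Z\le2\rho$, and $w^2=z^2+(w+z)W(t)f^1$. By
\eqref{tri1}, \eqref{tri2} and \eqref{E1},
\[
\sup_{\mathcal B}\norm{dG}_{Z\to Y}\les\delta+C_\epsilon\rho^2
+C_\epsilon T^{1/4}(\delta^2+\norm{f^1}_{H^{1/4}}).
\]
Also $\norm{G(w_*)}_Y\to0$ as $T\to0$, since $G$ acts pointwise in time and
$G(w_*)\in L^1([0,1];H^\sigma)$. Choosing $\delta$, $\rho$, $f^1$, $T$ in this order,
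we obtain
\[
\sup_{\mathcal B}\norm{dG}_{Z\to Y}\le1/4,\qquad\norm{G(w_*)}_Y\le\rho/4.
\]
If $\theta=0$ and $q_*=0$, we can take $\rho=\delta/2$, $f^1=0$, $T=1$ for all
$\epsilon$. Now for $\norm{f-f_*}_{H^\sigma}<\rho/4$ the map
\[
w\mapsto W(t)f+\int_0^tW(t-t')G(w)(t')\,dt'
\]
is a contraction of $\mathcal B$, with values within $3\rho/4$ of $w_*$. Its fixed
point $w[f]$ is smooth in $f$, with Lipschitz constant at most $4/3$.

{\bf Step 3.} Let $U=\Theta(\{\norm{f-f_*}_{H^\sigma}<\rho/4\})$, and let $q$ be a
solution with $q(0)\in U$. By Proposition~\ref{papr} and Remark~\ref{requi}, $q$ is
continuous in $H^s$ and $\norm{q(t)}_{H^s}\les\delta$. For small $t_0>0$ we have
$q(t_0)\in U$. The smooth function $w(t)=\Theta^{-1}q(t_0+t)$ belongs to $Z$ and
solves \eqref{eqw}. The quantity $\norm{w-w_*}_{Z_{T'}^\sigma}$ is continuous in
$T'\in[0,T]$ and is less than $\rho/4$ at $T'=0$. By the estimates of Step 2 on
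$[0,T']$, it is at most $3\rho/4$ whenever it is at most $\rho$. Hence
$w\in\mathcal B$, and $w=w[\Theta^{-1}q(t_0)]$. Letting $t_0\to0$ gives
$q=\Theta(w[\Theta^{-1}q(0)])$ on $[0,T]$.
\end{proof}

\section{Global well-posedness for KdV-B equation}
Existence in $H^{-1}$, for all $\alpha$, comes from the following compactness
property.

\begin{proposition}\label{pcomp}
Fix $\epsilon>0$. Let $q_n$ be small solutions of \eqref{eqq} whose data converge in
$H^{-1}$. Then a subsequence converges to a solution in $C([0,T];H^{-1})$ for all $T$.
\end{proposition}
\begin{proof}
{\bf Step 1.} For $t>0$, \eqref{id1} and Proposition~\ref{pchain} give
\[
\norm{\partial_tr(q_n)}_{H^{-2}}\les1+\epsilon\norm{\Lambda^\alpha q_n}_{H^{-1}}^2.
\]
Here we used that multiplication by an $H^1$ function is bounded on $H^{-1}$. By
\eqref{noanom}, for every $K\ge1$,
\[
\norm{r(q_n(t))-r(q_n(0))}_{H^{-2}}\les tK^2+\norm{q_n(0)}_{-1,K}^2.
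\]
With Remark~\ref{requi} and \eqref{upgrade}, this yields
\begin{equation}\label{t0}
\lim_{t\to0}\sup_n\norm{q_n(t)-q_n(0)}_{H^{-1}}=0.
\end{equation}

{\bf Step 2.} We show that $v_n(t)=v_1(q_n(t))$ is precompact in $L^2$ for each
$t>0$. Fix $t_0>0$ and drop the index $n$. We have
\[
\norm v_{H^1}\les\norm q_2+\norm v_4^2\les\norm q_2+\norm v_{H^1}^{1/2}.
\]
So \eqref{L2} bounds $v$ in $H^1$ for $t\ge t_0$. Let $\chi_R=\chi(x/R)$, $R\ge1$,
where $0\le\chi\le1$ is smooth, vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$.
Writing $\Gamma=\Gamma(v,v)$, we get from \eqref{eqv}
\begin{align*}
\frac d{dt}\int\chi_Rv^2={}&\int\chi_R'''v^2-\int\chi_R'\big(3(v')^2+3v^4+8v^3\big)
-\epsilon\int v^2A\chi_R\\
&-\epsilon\int\chi_R\Gamma+2\epsilon\int\chi_Rv\,L_v^{-1}\Gamma.
\end{align*}
The kernel of $L_v^{-1}$ satisfies
\[
0\le1_{z<x}\exp\Big(-2(x-z)-2\int_z^xv\Big)\le e^{\norm v_2^2}e^{-(x-z)}1_{z<x}.
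\]
Also $\chi_R(x)\le\chi_R(z)+C|x-z|/R$. By the Cauchy-Schwarz inequality in $x$, the
last term above is at most $C\epsilon\norm v_2\int(\chi_R+R^{-1})\Gamma$. We take
$\delta_0$ so small that $C\norm v_2\le1$, and use $\Gamma\ge0$ and \eqref{gam}. Since
$|A\chi_R|\les R^{-2\alpha}$, we obtain
\[
\frac d{dt}\int\chi_Rv_n^2\le C(\epsilon,t_0)(R^{-1}+R^{-2\alpha}),\qquad t\ge t_0.
\]
The sequence $v_n(0)$ converges in $L^2$. Hence for $0<t_0<t$,
\[
\limsup_{R\to\infty}\sup_n\int\chi_Rv_n(t)^2\le\sup_n\norm{v_n(t_0)-v_n(0)}_2^2.
\]
The right side tends to $0$ with $t_0$, by \eqref{t0}. So $v_n(t)$ is tight and
bounded in $H^1$, and therefore precompact in $L^2$.

{\bf Step 3.} By Step 2, \eqref{L2} and interpolation, $q_n(t)$ is precompact in
$H^{-1/2}$ for each $t>0$. Pass to a subsequence along which $q_n(1/j)$ converges in
$H^{-1/2}$ for every integer $j\ge1$. By (GW), $q_n$ converges in
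$C([1/j,T];H^{-1/2})$ for all $j$ and $T$, and the limit is a smooth solution for
$t>0$. By \eqref{t0}, the convergence holds in $C([0,T];H^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(a)]
Rescale with $\lambda=c(1+\norm\phi_{H^{-1}})^{-2}$, so that the datum is small.
Approximate it in $H^{-1}$ by functions in $H^\infty$. Then (GW) and
Proposition~\ref{pcomp} give a solution. Remark~\ref{requi} gives continuity in $H^s$
for every solution. Estimate \eqref{bound} is \eqref{apr} with $K=1$ and $t_0=0$,
after the scaling is undone by \eqref{scale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(a)]
Let $s_\alpha^*\le s\le-3/4$. By scaling and \eqref{apr}, we may assume that all
solutions with data near $\phi$ have $\norm{q(t)}_{H^s}<\delta_2$ for all $t$.
Proposition~\ref{plwp} gives uniqueness on an initial interval, and hence for all
time. The set $\{q(t):0\le t\le T\}$ is compact in $H^s$, so finitely many of the
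neighbourhoods $U$ cover it. Near $\phi$, the solution map on $[0,T]$ is therefore
obtained from finitely many smooth local maps, and it is smooth. For $s>-3/4$,
combine (GW) with the uniqueness just proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(b), (c)]
The first assertion of (b) follows from scaling, Proposition~\ref{pcomp} and
Remark~\ref{requi}. It implies that the set of $\phi\in H^s$ having two solutions at
distance at least $1/j$ in $C([0,1];H^s)$ is closed. By Theorem~\ref{t1}(a) this set
does not meet $H^\infty$, so it is nowhere dense. Outside the union of these sets over
$j$, the solution is unique on $[0,1]$, and hence for all time. Baire's theorem
completes the proof of (b).

For (c), rescale a given bounded set of data. By \eqref{apr}, we can arrange that its
solutions stay forever in a ball inside the $\epsilon$-independent neighbourhood $U$
of Proposition~\ref{plwp}. Then apply that proposition on at most $1+\lambda^{-3}T$
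unit intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(b)]
We combine part (a) with lower bounds on the Picard iterates, following the scheme of
Bejenaru and Tao \cite{BT}. Here constants may depend on $\epsilon$ and $T$. Write
$s_*=s_\alpha^*$. By part (a), we have in $C([0,T];H^{s_*})$
\begin{equation}\label{taylor}
S_T^\epsilon\phi=W\phi+U_2(\phi,\phi)+U_3(\phi,\phi,\phi)+O(\norm\phi_{H^{s_*}}^4),
\end{equation}
with bounded symmetric multilinear maps $U_k$. We extend them to complex functions.
For $\phi\in H^\infty$, Duhamel's formula gives
\[
U_2=-\int_0^tW(t-t')\partial_x(W\phi)^2dt',\qquad
U_3=-2\int_0^tW(t-t')\partial_x(W\phi\cdot U_2)\,dt'.
\]
Let $\omega(\xi)=i\xi^3-\epsilon|\xi|^{2\alpha}$. For frequencies of size $O(N)$,
\[
\mu_{jk}:=\omega(\xi_j)+\omega(\xi_k)-\omega(\xi_j+\xi_k)
=-3i\xi_j\xi_k(\xi_j+\xi_k)+O(N^{2\alpha}).
\]
For $N\gg1$ and $0<\ell\le1$, let $\widehat f_+=1_{[N+2\ell,N+3\ell]}$ and
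$\widehat f_-=1_{[-N-\ell,-N]}$.

{\bf Case 1.} $\alpha\ge1/2$. Take $\ell=1$. The Fourier transform of $U_2(f_+,f_-)(T)$
is supported in $[1,3]$, and is a nonzero constant times
\[
\xi\int_{\xi_1+\xi_2=\xi}\frac{e^{T\omega(\xi_1)+T\omega(\xi_2)}-e^{T\omega(\xi)}}{\mu_{12}}
\widehat f_+(\xi_1)\widehat f_-(\xi_2).
\]
As $N\to\infty$, the first exponential tends to $0$, and $N^{-2}\mu_{12}$ tends to
$3i\xi-2\epsilon1_{\alpha=1}$, both uniformly. Hence
\[
\norm{U_2(f_+,f_-)(T)}_{H^s}\ges N^{-2}\sim\norm{f_+}_{H^{-1}}\norm{f_-}_{H^{-1}}.
\]
Taking real and imaginary parts and polarizing, we find real $\phi_N$ with frequencies
$|\xi|\sim N$ such that $\norm{\phi_N}_{H^{-1}}=1$ and
$\norm{U_2(\phi_N,\phi_N)(T)}_{H^s}\ge c$. For $s<-1$ we have $\phi_N\to0$ in $H^s$. But
for a small fixed $a>0$, \eqref{taylor} gives
\[
\liminf_{N\to\infty}\norm{S_T^\epsilon(a\phi_N)(T)}_{H^s}\ge ca^2-Ca^3>0.
\]

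{\bf Case 2.} $\alpha<1/2$. Take $\ell=N^{\alpha-1/2}$ and $t=c_0N^{-2\alpha}\le T$, with
$c_0$ small. The Fourier transform of $U_3(f_+,f_+,f_-)(t)$ is a nonzero constant times
\[
\xi e^{t\omega(\xi)}\int_{\xi_1+\xi_2+\xi_3=\xi}\sum_{j<k}\frac{\xi_j+\xi_k}{\mu_{jk}}
\int_0^t\big(e^{t'\Omega}-e^{t'(\Omega-\mu_{jk})}\big)dt'\;
\widehat f_+(\xi_1)\widehat f_+(\xi_2)\widehat f_-(\xi_3),
\]
where $\Omega=\sum_j\omega(\xi_j)-\omega(\xi)$. On the support of the integrand,
\[
|\Omega|\les N\ell^2+N^{2\alpha}\les N^{2\alpha},\qquad
|\mu_{jk}|\ges N^2\ell\gg N^{2\alpha},\qquad|\mathrm{Re}\,\mu_{jk}|\les N^{2\alpha}.
\]
So each time integral equals $t(1+O(c_0)+o(1))$. Moreover
$(\xi_j+\xi_k)/\mu_{jk}=i(1+o(1))/(3\xi_j\xi_k)$, and the sum of these three terms is
$-i(1+o(1))/(3N^2)$. It follows that
\[
\norm{U_3(f_+,f_+,f_-)(t)}_{H^{s_*}}\ges N^{s_*-1}t\,\ell^{5/2}
\sim N^{3s_*}\ell^{3/2}\sim\norm{f_+}_{H^{s_*}}^2\norm{f_-}_{H^{s_*}}.
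\]
Let $Q_N$ be the projection onto $N/2\le|\xi|\le3N/2$, which fixes this function. By
polarization there are real $\phi_N$, with frequencies in $N\le|\xi|\le N+3$, such that
$\norm{\phi_N}_{H^{s_*}}=1$ and $\norm{Q_NU_3(\phi_N,\phi_N,\phi_N)(t)}_{H^{s_*}}\ge c$.
Since $Q_NU_2(\phi_N,\phi_N)=0$, \eqref{taylor} gives for a small fixed $a>0$
\[
\norm{S_T^\epsilon(a\phi_N)-W(a\phi_N)}_{C([0,T];H^s)}\ges N^{s-s_*}(ca^3-Ca^4)
\ges a^2\norm{a\phi_N}_{H^s}.
\]
For $s<s_*$ we have $a\phi_N\to0$ in $H^s$. The only possible derivative at $0$ is $W$,
so no extension is differentiable there.
\end{proof}

\section{Limit Behavior}
We compare both \eqref{eqq} and the KdV equation with the flow $\Psi_t^\kappa$. First we
recall the estimate of \cite{KV} for the difference of the vector fields:
\begin{equation}\label{XX}
\norm{dr(p)(X-X_\kappa)(p)}_{H^{-2}}\les\norm p_{-1,\kappa},\qquad
p\in B_{\delta_0}\cap H^\infty,\ \kappa\ge2.
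\end{equation}
Indeed, by \eqref{id1} and \eqref{id2},
\[
dr(p)(X-X_\kappa)(p)=-2\Big((1-r)\Big[p+4\kappa^3\gamma_\kappa
+\frac{4\kappa^3\gamma_\kappa+2}{\kappa^2-1}\Big]\Big)'.
\]
Let $R_0=(\kappa^2-\partial_x^2)^{-1}$. The operator $R_0^{1/2}pR_0^{1/2}$ has
Hilbert-Schmidt norm $\kappa^{-1/2}\norm p_{-1,\kappa}$ \cite{KVZ,KV}. Testing the
resolvent series against bounded functions, we get
\[
\gamma_\kappa=-\kappa^{-1}(4\kappa^2-\partial_x^2)^{-1}p+e_\kappa,\qquad
\norm{e_\kappa}_1\les\kappa^{-3}\norm p_{-1,\kappa}^2.
\]
Hence $\norm{p+4\kappa^3\gamma_\kappa}_{H^{-1}}\les\norm p_{-1,\kappa}$. The other terms
contribute $O(\kappa^{-2}\norm p_{H^{-1}})$, which is $O(\norm p_{-1,\kappa})$. This
gives \eqref{XX}.

\begin{proposition}\label{plim}
Let $q$ be a small solution of \eqref{eqq} with datum $q_0$. For $\kappa\ge2$, $K\ge1$
and $0\le t\le T$,
\[
\norm{r(q(t))-r(\Phi_tq_0)}_{H^{-2}}\le CT\norm{q_0}_{-1,\kappa}
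+C(\kappa,T)\big(\epsilon K^2+\norm{q_0}_{-1,K}^2\big).
\]
\end{proposition}
\begin{proof}
Fix $t$ and let $p(t')=\Psi_{t-t'}^\kappa q(t')$ for $0\le t'\le t$. This path is
continuous in $H^{-1}$ and joins $\Psi_t^\kappa q_0$ to $q(t)$. For $t'>0$ it takes values
in $H^\infty$ and is $C^1$ in $H^{-1}$. Put $F=r\circ\Psi_{t-t'}^\kappa$. By \eqref{eqq}
and \eqref{comm},
\[
\partial_{t'}r(p)=dr(p)(X-X_\kappa)(p)-\epsilon\,dF(q)Aq.
\]
By \eqref{XX}, \eqref{cons} and \eqref{apr}, the first term is
$O(\norm{q_0}_{-1,\kappa})$ in $H^{-2}$. The map $F:B_{\delta_1}\to H^1$ is bounded,
commutes with translations, and has $\norm{d^2F}\le C(\kappa,T)$.
Proposition~\ref{pchain} and \eqref{noanom} give
\[
\epsilon\int_0^t\norm{dF(q)Aq}_{H^{-2}}dt'\le C(\kappa,T)\big(\epsilon K^2+\norm{q_0}_{-1,K}^2\big).
\]
So the asserted bound holds with $\Psi_t^\kappa q_0$ in place of $\Phi_tq_0$. The same
computation with $\epsilon=0$ gives
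\[
\norm{r(\Phi_tq_0)-r(\Psi_t^\kappa q_0)}_{H^{-2}}\les T\norm{q_0}_{-1,\kappa}
\]
for Schwartz $q_0$, and then for all small $q_0$ by continuity. The triangle inequality
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
After a scaling independent of $n$, the functions $q_n=-u_n/3$ are small solutions, with
parameters still tending to $0$. Their data converge to some $q_0$ in $H^s$, so
$\sup_n\norm{q_n(0)}_{-1,K}\to0$ as $K\to\infty$. In Proposition~\ref{plim}, let first
$n\to\infty$, then $K\to\infty$, and finally $\kappa\to\infty$. We obtain
\[
\lim_{n\to\infty}\sup_{0\le t\le T}\norm{r(q_n(t))-r(\Phi_tq_n(0))}_{H^{-2}}=0.
\]
By Remark~\ref{requi} and \eqref{upgrade}, $q_n(t)-\Phi_tq_n(0)\to0$ in $H^{-1}$,
uniformly on $[0,T]$. The joint continuity of $\Phi$ gives $\Phi_tq_n(0)\to\Phi_tq_0$ in
the same sense. By Remark~\ref{requi} again, $q_n(t)\to\Phi_tq_0$ in $C([0,T];H^s)$.
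\end{proof}

\end{document}
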